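\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{problem}{Problem}

\def\hom{\operatorname{hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\EE}{\mathbb{E}}

\title{On Domination Exponents for Pairs of Odd Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The density domination exponent $C(H_1,H_2)$ is the least $c$ for which $t(H_1,T)\geq t(H_2,T)^c$ holds in every graph $T$. For two cycles it is known except when both are odd. In that case Blekherman, Raymond, Razborov and Wei gave upper and lower bounds, for instance $2.142<C(C_5,C_3)\leq 2.2$. We improve their lower bound for every pair of distinct odd cycles. For cycles whose lengths differ by two, a construction based on the octonionic Hopf map removes more than eight ninths of the gap; in particular, $C(C_5,C_3)\geq 147/67>2.194$. We also prove that $C(C_{2k+1},C_{2\ell+1})-k/\ell$ lies between $1/(7\ell^2)$ and $1/(4\ell^2)$ for all $k>\ell$.
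\end{abstract}

\maketitle

\section{Introduction}

For finite simple graphs $H$ and $T$, let $\hom(H,T)$ count the maps $V(H)\to V(T)$ that send edges to edges. The \emph{homomorphism density} of $H$ in $T$ is
\[
t(H,T)=\frac{\hom(H,T)}{|V(T)|^{|V(H)|}}.
\]
A basic extremal question is how small one density can be when another is given. On a logarithmic scale the answer is a single number, the \emph{homomorphism density domination exponent}
\[
C(H_1,H_2)=\min\{c : t(H_1,T)\geq t(H_2,T)^c \text{ for every graph } T\}.
\]
Its analogue for homomorphism numbers is due to Kopparty and Rossman \cite{KR}. The density version was introduced by Blekherman and Patel \cite{BP} and developed by Stoner \cite{Stoner}.

Stoner \cite{Stoner} and Blekherman, Raymond, Razborov and Wei \cite{BRRW} together computed $C(H_1,H_2)$ for all pairs of cycles in which $H_1$ is even. If $H_1$ is an odd cycle, the exponent exists only for cycles $H_2$ that are odd and no longer than $H_1$. This leaves $C(C_{2k+1},C_{2\ell+1})$ for $k>\ell\geq1$, whose value is asked for in \cite[Problem 4]{BRRW}. To describe what is known, we put
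\begin{equation}\label{eq:F}
h=k-\ell,\qquad F(\Lambda)=\frac{2k\Lambda-1}{2\ell\Lambda-1}=\frac k\ell+\frac{h}{\ell(2\ell\Lambda-1)}.
\end{equation}
The function $F$ is decreasing for $\Lambda\geq1$. Improving on \cite{Stoner}, Theorems 4.6 and 4.7 of \cite{BRRW} give
\begin{equation}\label{eq:old}
F(2k)\leq C(C_{2k+1},C_{2\ell+1})\leq
\begin{cases}
F(2h+1)&\text{if } k\geq2\ell,\\
\frac{2k+2}{2\ell+1}&\text{if } k<2\ell.
\end{cases}
\end{equation}

The lower bound in \eqref{eq:old} comes from a union of cliques, the same construction that is optimal when $H_1$ is an even cycle. In that graph the long cycle is about as frequent as in a random graph with the same number of edges. An even cycle cannot be rarer than this, but an odd cycle can, even when many edge-disjoint triangles are present; see Conlon, Fox, Sudakov and Zhao \cite{CFSZ} and Mubayi and Solymosi \cite{MS}. Our constructions exploit this difference by means of the signature of a real quadratic form.

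\subsection{Our Results}

Our sharpest result concerns consecutive odd cycles.

\begin{theorem}\label{thm:consecutive}
For every $\ell\geq1$,
\[
\frac{(2\ell+1)(26\ell+23)}{52\ell^2+20\ell-5}\leq C(C_{2\ell+3},C_{2\ell+1})\leq\frac{6\ell+5}{6\ell-1}.
\]
In particular, $\frac{147}{67}\leq C(C_5,C_3)\leq\frac{11}5$.
\end{theorem}

The two bounds are $F\bigl(3+\frac{2\ell-1}{8\ell+5}\bigr)$ and $F(3)$. The argument of $F$ is thus located to within $1/4$ for every $\ell$, whereas the lower bound in \eqref{eq:old} is $F(2\ell+2)$. The new interval occupies a fraction
\[
\frac{4\ell^2+4\ell-1}{52\ell^2+20\ell-5}<\frac19
\]
of $[F(2\ell+2),F(3)]$. For arbitrary pairs we prove the following.

\begin{theorem}\label{thm:general}
Let $k>\ell\geq1$ and $\Delta=\min\bigl\{h,\ \frac{2h}{2k-1}(2\ell-1)\bigr\}$. Then
\[
F(2h+1+\Delta)\leq C(C_{2k+1},C_{2\ell+1})\leq F(2h+1).
\]
\end{theorem}

The lower bound in \eqref{eq:old} corresponds to the strictly larger value $\Delta=2\ell-1$, so it is never tight. The table shows the three smallest cases; its last row uses the more precise Theorem~\ref{thm:quaternion}.
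\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
&\text{bounds in \eqref{eq:old}}&\text{new bounds}\\ \hline
C(C_5,C_3)&[\frac{15}{7},\frac{11}{5}]\approx[2.143,\,2.200]&[\frac{147}{67},\frac{11}{5}]\approx[2.194,\,2.200]\\
C(C_7,C_5)&[\frac{35}{23},\frac{8}{5}]\approx[1.522,\,1.600]&[\frac{125}{81},\frac{17}{11}]\approx[1.543,\,1.545]\\
C(C_7,C_3)&[\frac{35}{11},\frac{29}{9}]\approx[3.182,\,3.222]&[\frac{125}{39},\frac{29}{9}]\approx[3.205,\,3.222]
\end{array}
\]

In every case our lower bound is $F(\Lambda)$ with $\Lambda\leq7h/2$: use Theorem~\ref{thm:consecutive} for $h=1$ and Theorem~\ref{thm:general} for $h\geq2$. By \eqref{eq:F}, this determines the order of the second term of the exponent, uniformly in both parameters.

\begin{corollary}
For all $k>\ell\geq1$,
\[
\frac k\ell+\frac1{7\ell^2}<C(C_{2k+1},C_{2\ell+1})<\frac k\ell+\frac1{4\ell^2}.
\]
\end{corollary}

Section~\ref{sec:prelim} contains the upper bound, which needs only a short addition to the argument of \cite{BRRW}. It also contains our main tool, which converts a small-ball estimate for a quadratic map into a lower bound on the exponent. We apply it to the octonions in Section~\ref{sec:consecutive} and to quaternionic matrices in Section~\ref{sec:arbitrary}, where we also give an arithmetic construction. We do not determine the exact exponent for any pair $k>\ell$. Section~\ref{sec:open} explains what is missing.

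\section{Preliminaries and some general results}\label{sec:prelim}

Throughout, $k>\ell\geq1$ are fixed, and
\[
g=2\ell+1,\qquad m=2k+1=g+2h,\qquad L=m-2.
\]
We write $|\cdot|$ for the Euclidean norm. Every graphon is a limit of finite graphs \cite{Lovasz}, so graphons may be used as targets in lower bounds.

\subsection{The upper bound}

We use the following inequality of Sa\u{g}lam.

\begin{lemma}[{\cite[Theorem 1.3]{Saglam}}]\label{lem:saglam}
Let $S$ be a symmetric matrix with nonnegative entries and let $u$ be a nonnegative unit vector. If $i\geq j\geq1$ are integers of the same parity, then $\langle u,S^iu\rangle^j\geq\langle u,S^ju\rangle^i$.
\end{lemma}

\begin{theorem}\label{thm:upper}
We have $C(C_m,C_g)\leq F(2h+1)$.
\end{theorem}

For $h=1$, it was observed in \cite{BRRW} that this would follow from a positive answer to Problem~6 of that paper. The first half of the proof below is a version of their pruning argument.

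\begin{proof}
Let $T$ have $n$ vertices and $\hom(C_g,T)>0$, and put $\varepsilon=1/\ln n<1$. Among the spanning subgraphs of $T$ with at least one edge, let $T'$ maximize $\hom(C_g,T')/|E(T')|^\varepsilon$. Then $t(C_g,T')\geq e^{-2}t(C_g,T)$. Let $A$ be the adjacency matrix of $T'$, and write $w_j=\tr A^j$ and $t_j=w_j/n^j$.

By maximality, deleting an edge $uv$ of $T'$ destroys at least $\varepsilon w_g/|E(T')|$ closed walks of length $g$. It destroys at most $2g(A^{g-1})_{uv}$ of them. Hence $A^{g-1}\geq\frac{\varepsilon w_g}{gw_2}A$ entrywise. Multiply by $A^{2h+1}$ and take traces. Using Sidorenko's inequality for even cycles, we get
\begin{equation}\label{eq:prune}
t_m\geq\frac\varepsilon g\cdot\frac{t_g\,t_{2h+2}}{t_2}\geq\frac\varepsilon g\,t_g\,t_2^{2h+1}.
\end{equation}

Next apply Lemma~\ref{lem:saglam} to the operator $S\colon X\mapsto AX$ on $n\times n$ matrices, with $u=A/\sqrt{w_2}$. Since $\langle u,S^ju\rangle=w_{j+2}/w_2$, we obtain $(t_m/t_2)^{g-2}\geq(t_g/t_2)^{m-2}$, that is, $t_2^{2h}\geq t_g^{m-2}/t_m^{g-2}$. Substituting this into the $2h$-th power of \eqref{eq:prune} gives
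\[
t_m^{(g-1)(2h+1)-1}\geq(\varepsilon/g)^{2h}\,t_g^{(m-1)(2h+1)-1}.
\]
Thus $t(C_m,T)\geq t(C_g,T)^{F(2h+1)}/O(\ln n)$. Apply this to the $N$-th tensor power of $T$, take $N$-th roots, and let $N\to\infty$.
\end{proof}

\subsection{Closed walks on an odd cycle}

All our targets have $g$ cyclically arranged layers, as in the construction of Ruzsa and Szemer\'edi \cite{RS}. Identify $V(C_g)$ with $\ZZ_g$ and set
\[
a_0=\dots=a_{g-2}=1,\qquad a_{g-1}=1-g.
\]
Give a step $i\to i+1$ the coefficient $a_i$, and a step $i+1\to i$ the coefficient $-a_i$.

\begin{lemma}\label{lem:walk}
Let $c=(c_1,\dots,c_m)$ be the coefficients of a closed walk of length $m$ on $C_g$. Then $\sum_jc_j=0$. After possibly replacing $c$ by $-c$, it has exactly $b+1$ negative entries, where $1\leq b\leq h$. The restriction of the form $\sum_jc_js_j^2$ to the hyperplane $\sum_jc_js_j=0$ then has rank $L$ and exactly $b$ negative eigenvalues.
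\end{lemma}

\begin{proof}
The number of forward traversals of an edge minus the number of backward ones is the same for all edges; call it $w$. Then $\sum c_j=w\sum a_i=0$. Since $m$ is odd, so is $w$. Reversing the walk if necessary, assume $w>0$. There are $(m-wg)/2$ backward steps, and therefore $(m-wg)/2+w$ negative coefficients. This number is $h+1$ if $w=1$, and lies between $3$ and $h+1$ if $w\geq3$.

The form is nondegenerate on $\RR^m$, and the hyperplane is the orthogonal complement of the isotropic vector $(1,\dots,1)$. So the restriction loses one positive and one negative eigenvalue.
\end{proof}

\subsection{Lower bounds from quadratic maps}

A \emph{quadratic map} $\Phi\colon\RR^r\to\RR^d$ is a $d$-tuple of quadratic forms. Call $\mu\in(\RR\setminus\{0\})^L$ \emph{admissible} if it has between $1$ and $h$ negative entries. For $z_1,\dots,z_L\in\RR^r$, put
\[
\Gamma=\sum_{i=1}^L\mu_i\Phi(z_i),\qquad\tau=\sum_{i=1}^L\mu_i|z_i|^2.
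\]

\begin{definition}\label{def:good}
Let $\rho>0$. The map $\Phi$ is \emph{$\rho$-good} if there is a constant $K$ such that, for every admissible $\mu$,
\begin{enumerate}
\item[(a)] $\tau\geq-K|\Gamma|$ for all $z_1,\dots,z_L$, and
\item[(b)] $\Pr\bigl[\,|\Gamma|\leq1,\ |\tau|\leq1\,\bigr]\leq K\prod_i|\mu_i|^{-\rho}$ when the $z_i$ are independent standard Gaussians.
\end{enumerate}
\end{definition}

Condition (a) is a convexity property in the spirit of neighborly embeddings \cite{KW}. It allows many copies of $\Phi$ to share a single coordinate for $\tau$, just as one sphere serves all coordinates in Behrend's construction \cite{Behrend}. This is why the next bound involves $d$ and not $d+1$.

\begin{theorem}\label{thm:transfer}
If there is a $\rho$-good map $\Phi\colon\RR^r\to\RR^d$, then $C(C_m,C_g)\geq F(1+d/\rho)$.
\end{theorem}

\begin{proof}
Fix a positive integer $J$, and put $D=\lceil2\rho J\rceil+m$ and $E=dJ+1$. We will let $\delta\to0$; implied constants may depend on everything fixed so far, but not on $\delta$. Let $G_1,\dots,G_J$ be independent $r\times D$ matrices with independent standard Gaussian entries. Define the quadratic map
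\[
\Psi\colon\RR^D\to\RR^E,\qquad\Psi(x)=\Bigl(\Phi(G_1x),\dots,\Phi(G_Jx),\ \sum_{\gamma=1}^J|G_\gamma x|^2\Bigr).
\]
Equip $\ZZ_g\times\RR^D\times[0,1]^E$ with the product of the uniform, standard Gaussian and Lebesgue measures. Let $W$ be the $\{0,1\}$-valued graphon on this space whose edges are the pairs $\{(i,x,y),(i+1,x',y')\}$ with
\[
\bigl\|y'-y-a_i^{-1}\Psi(x'-x)\bigr\|_\infty\leq\delta.
\]

\emph{The long cycle.} Fix the layers of a closed walk of length $m$, and let $c$ be its coefficient vector. Let $x_1,\dots,x_m$ be the Gaussian coordinates of its vertices, with $x_0=x_m$. The $y$-coordinates satisfy the first $m-1$ edge conditions with probability at most $(2\delta)^{E(m-1)}$. Adding up all $m$ conditions gives the necessary condition
\begin{equation}\label{eq:close}
\Bigl\|\sum_{j=1}^mc_j^{-1}\Psi(x_j-x_{j-1})\Bigr\|_\infty\leq m\delta,
\end{equation}
which is unchanged when $c$ is negated.

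For $\xi\in\RR^m$ with $\xi_0=\xi_m$, the substitution $s_j=(\xi_j-\xi_{j-1})/c_j$ maps $\RR^m$ onto the hyperplane of Lemma~\ref{lem:walk}. Hence the nonzero eigenvalues of the form $\sum_jc_j^{-1}(\xi_j-\xi_{j-1})^2$ make up an admissible vector $\nu$, for the appropriate sign of $c$. Diagonalizing this form orthogonally turns the sum in \eqref{eq:close} into $\sum_{i=1}^L\nu_i\Psi(u_i)$, where $u_1,\dots,u_L$ are independent standard Gaussians in $\RR^D$. Put
\[
\Gamma_\gamma=\sum_i\nu_i\Phi(G_\gamma u_i),\qquad\tau_\gamma=\sum_i\nu_i|G_\gamma u_i|^2.
\]
Condition \eqref{eq:close} gives $|\Gamma_\gamma|=O(\delta)$ for each $\gamma$, and $\sum_\gamma\tau_\gamma\leq m\delta$. By (a), each $\tau_\gamma$ is at least $-O(\delta)$. So for some constant $K'$,
\begin{equation}\label{eq:each}
|\Gamma_\gamma|\leq K'\delta\quad\text{and}\quad|\tau_\gamma|\leq K'\delta\qquad(1\leq\gamma\leq J).
\end{equation}

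Condition on the $u_i$, and let $\Sigma$ be their Gram matrix, which is almost surely invertible. The matrices $(G_\gamma u_1,\dots,G_\gamma u_L)$ are now independent, and each is distributed as $Z\Sigma^{1/2}$ for a standard Gaussian $r\times L$ matrix $Z$. Thus the pairs $(\Gamma_\gamma,\tau_\gamma)$ are independent copies of the pair $(\Gamma,\tau)$ in (b), with $\mu$ the vector of eigenvalues of $\Sigma^{1/2}\diag(\nu)\Sigma^{1/2}$. This vector is admissible by Sylvester's law of inertia, and $\prod|\mu_i|=\det\Sigma\cdot\prod|\nu_i|$. By (b) applied to $\mu/(K'\delta)$, the conditional probability of \eqref{eq:each} is
\[
O\bigl(\delta^{\rho JL}(\det\Sigma)^{-\rho J}\bigr).
\]
By Gram--Schmidt, $\det\Sigma$ is a product of independent $\chi^2$ variables with $D,D-1,\dots,D-L+1$ degrees of freedom. As $D-L+1>2\rho J$, we have $\EE(\det\Sigma)^{-\rho J}<\infty$. Summing over the choices of layers, we find that the expectation of $t(C_m,W)$ over the $G_\gamma$ is $O(\delta^{E(m-1)+\rho JL})$. By Markov's inequality, for each $\delta$ we can fix matrices $G_\gamma$ of norm $O(1)$ such that
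\begin{equation}\label{eq:long}
t(C_m,W)=O\bigl(\delta^{E(m-1)+\rho J(m-2)}\bigr).
\end{equation}

\emph{The short cycle.} We now have $\|\Psi(x)\|_\infty=O(|x|^2)$. Take a random vertex $(i,x_i,y_i)$ in each layer. Let $v_i=x_{i+1}-x_i$ for $0\leq i\leq g-2$, and let $\bar v$ be the mean of these vectors. Then
\begin{equation}\label{eq:variance}
\sum_{i\in\ZZ_g}a_i^{-1}\Psi(x_{i+1}-x_i)=\sum_{i=0}^{g-2}\Psi(v_i)-(g-1)\Psi(\bar v)=\sum_{i=0}^{g-2}\Psi(v_i-\bar v).
\end{equation}
Let $\varepsilon>0$ be a small constant. With probability $\Omega(\delta^{D(g-2)/2})$ we have $|x_0|\leq1$, $|v_0|\leq\varepsilon$, and $|v_i-v_0|\leq\varepsilon\sqrt\delta$ for $1\leq i\leq g-2$. In that case every $\Psi(v_i)$ has sup norm at most $1/(8g)$, and \eqref{eq:variance} has sup norm at most $\delta/2$.

Choose $y_0\in[\frac14,\frac34]^E$, and for $0\leq i\leq g-2$ choose $y_{i+1}$ within sup distance $\delta/(2g)$ of $y_i+\Psi(v_i)$. For small $\delta$ these points lie in $[0,1]^E$, and all $g$ edges are present. Therefore
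\begin{equation}\label{eq:short}
t(C_g,W)=\Omega\bigl(\delta^{E(g-1)+D(g-2)/2}\bigr).
\end{equation}

Letting $\delta\to0$ in \eqref{eq:long} and \eqref{eq:short}, and then $J\to\infty$, we conclude that
\[
C(C_m,C_g)\geq\frac{d(m-1)+\rho(m-2)}{d(g-1)+\rho(g-2)}=F(1+d/\rho).\qedhere
\]
\end{proof}

\begin{example}
Let $\Phi(z)=|z|^2$ on $\RR^2$, so that $\Gamma=\tau$ and (a) is trivial. The $\chi^2_2$ distribution has a bounded density, so the probability in (b) is $O(1/\max_i|\mu_i|)=O(\prod_i|\mu_i|^{-1/L})$. Thus $\Phi$ is $(1/L)$-good, and we recover the lower bound $F(2k)$ in \eqref{eq:old}.
\end{example}

\section{Homomorphism density domination exponent for consecutive odd cycles}\label{sec:consecutive}

In this section $h=1$. Then $L=g$, and an admissible vector has exactly one negative entry.

Let $\OO\cong\RR^8$ be the octonions. We need only the following standard identities (see \cite{Baez} for background):
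\[
|xy|=|x||y|,\qquad\bar w(wx)=|w|^2x,\qquad\langle wx,y\rangle=\langle x,\bar wy\rangle=\langle w,y\bar x\rangle.
\]
The \emph{Hopf map} $\Phi\colon\OO^2\to\RR\oplus\OO$ is
\[
\Phi(x,y)=\bigl(|x|^2-|y|^2,\ 2y\bar x\bigr).
\]
It is a quadratic map $\RR^{16}\to\RR^9$ with $|\Phi(z)|=|z|^2$. For $\theta=(t,w)\in\RR\oplus\OO$, define a linear operator on $\OO^2$ by $P_\theta(x,y)=(tx+\bar wy,\ wx-ty)$. The identities above show that $P_\theta$ is symmetric and that
\begin{equation}\label{eq:clifford}
\langle z,P_\theta z\rangle=\langle\theta,\Phi(z)\rangle,\qquad P_\theta^2=|\theta|^2I.
\end{equation}
By polarization, $P_\theta$ and $P_\eta$ anticommute when $\theta\perp\eta$.

\begin{lemma}\label{lem:hopf}
The Hopf map is $(4+1/g)$-good.
\end{lemma}

\begin{proof}
Let $\mu_1$ be the negative entry of $\mu$, and put $\sigma_i=|\mu_i|$. Absorb a factor $\sqrt{\sigma_i}$ into $z_i$, so that
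\[
\Gamma=\sum_{i\geq2}\Phi(z_i)-\Phi(z_1),\qquad\tau=\sum_{i\geq2}|z_i|^2-|z_1|^2,
\]
and in (b) the vector $z_i$ has covariance $\sigma_iI$. The case $z_1=0$ has probability zero and satisfies (a), so assume $z_1\neq0$.

The vector $\theta=\Phi(z_1)/|z_1|^2$ has length one, so $P_\theta$ is a symmetric involution. Let $V^+$ and $V^-$ be its eigenspaces for $1$ and $-1$. For a unit vector $\eta\perp\theta$, the isometry $P_\eta$ exchanges them, so both have dimension $8$. By \eqref{eq:clifford} we have $\langle z_1,P_\theta z_1\rangle=|z_1|^2$, and hence $z_1\in V^+$.

For $i\geq2$ write $z_i=x_i+y_i$ with $x_i\in V^+$ and $y_i\in V^-$. Put $X=\sum_{i\geq2}|x_i|^2$ and $Z=|z_1|^2$. Then
\begin{align}
\tau-\langle\theta,\Gamma\rangle&=2\sum_{i\geq2}|y_i|^2,\label{eq:h1}\\
\tau+\langle\theta,\Gamma\rangle&=2(X-Z),\label{eq:h2}\\
\langle\eta,\Gamma\rangle&=2\sum_{i\geq2}\langle P_\eta x_i,y_i\rangle\qquad\text{for }\eta\perp\theta.\label{eq:h3}
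\end{align}
Equation \eqref{eq:h1} gives $\tau\geq-|\Gamma|$, which is (a).

For (b), condition on $z_1$ and on all the $x_i$. The vector $y=(y_2,\dots,y_g)\in(V^-)^{g-1}$ is then Gaussian, with density at most $\prod_{i\geq2}\sigma_i^{-4}$. Suppose that $|\Gamma|,|\tau|\leq1$. By \eqref{eq:h1} and \eqref{eq:h2}, we have $|y|\leq1$ and $|X-Z|\leq1$.

The linear map $\eta\mapsto(P_\eta x_2,\dots,P_\eta x_g)$ sends the $8$-dimensional space $\theta^\perp$ into $(V^-)^{g-1}$ and multiplies all lengths by $\sqrt X$. By \eqref{eq:h3}, the projection of $y$ onto its image has length at most $X^{-1/2}$. So $y$ lies in a set of volume $O((1+X)^{-4})$. This is $O(Z^{-4})$, because $Z\leq1+X$. Consequently,
\[
\Pr\bigl[\,|\Gamma|,|\tau|\leq1\,\bigr]=O\Bigl(\prod_{i\geq2}\sigma_i^{-4}\cdot\EE\bigl[Z^{-4}\,\mathbf 1_{|X-Z|\leq1}\bigr]\Bigr).
\]

The variables $Z/\sigma_1\sim\chi^2_{16}$ and $|x_i|^2/\sigma_i\sim\chi^2_8$ are independent. The density of $\chi^2_{16}$ is proportional to $t^7e^{-t/2}$, so multiplying it by $t^{-4}$ gives a constant multiple of the density of $\chi^2_8$. The last expectation is therefore a constant times
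\[
\sigma_1^{-4}\,\Pr\Bigl[\,\Bigl|\sum_{i=1}^g\mu_i\zeta_i\Bigr|\leq1\Bigr],
\]
where the $\zeta_i$ are independent $\chi^2_8$ variables. These have bounded density, so the probability is $O(1/\max_i\sigma_i)=O(\prod_i\sigma_i^{-1/g})$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:consecutive}]
The upper bound is Theorem~\ref{thm:upper}. By Lemma~\ref{lem:hopf} and Theorem~\ref{thm:transfer} with $d=9$,
\[
C(C_{g+2},C_g)\geq F\Bigl(\frac{13g+1}{4g+1}\Bigr)=\frac{g(13g+10)}{13g^2-16g-2}.
\]
Substituting $g=2\ell+1$ gives the stated lower bound.
\end{proof}

\section{Homomorphism density domination exponent for arbitrary odd cycles}\label{sec:arbitrary}

We give one construction for each term in the definition of $\Delta$. Theorem~\ref{thm:general} follows from Theorems~\ref{thm:upper}, \ref{thm:quaternion} and~\ref{thm:arithmetic}.

\subsection{A bound from quaternionic matrices}

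Let $\HH$ be the quaternions and let $n>h$. The Hermitian $n\times n$ matrices over $\HH$ form a real vector space of dimension $n(2n-1)$. We write $|\cdot|$ for the Frobenius norm and $\|\cdot\|$ for the operator norm. For a column vector $z\in\HH^n$, let
\[
\Phi_n(z)=zz^*-\frac{|z|^2}{n}I.
\]
This is a quadratic map into the traceless Hermitian matrices, so $d=2n^2-n-1$.

\begin{lemma}\label{lem:quaternion}
The map $\Phi_n$ is $\rho$-good for $\rho=2(n-h)+h(2h-1)/L$.
\end{lemma}

\begin{proof}
Let $\mu_1,\dots,\mu_b$ be the negative entries of $\mu$, and put $\sigma_i=|\mu_i|$. Let
\[
A=\sum_i\mu_iz_iz_i^*=\Gamma+\frac\tau nI.
\]
Since $b<n$, some unit vector $v$ satisfies $z_i^*v=0$ for all $i\leq b$. Then $0\leq v^*Av\leq|\Gamma|+\tau/n$, which proves (a).

The event in (b) implies $\|A\|\leq2$. By Gram--Schmidt, there is a unitary matrix $U$, depending only on $z_1,\dots,z_b$, such that
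\[
U(z_1,\dots,z_b)=\begin{pmatrix}R\\0\end{pmatrix}
\]
with $R$ an upper triangular $b\times b$ matrix. The entries of $R$ are independent. Those above the diagonal are standard Gaussians, and $R_{ii}>0$ has the $\chi$ distribution with $4(n-i+1)$ degrees of freedom. Put
\[
Z=R\diag(\sqrt{\sigma_1},\dots,\sqrt{\sigma_b}),\qquad
\begin{pmatrix}X\\Y\end{pmatrix}=U\bigl(\sqrt{\sigma_{b+1}}\,z_{b+1},\dots,\sqrt{\sigma_L}\,z_L\bigr),
\]
where $X$ has $b$ rows and $Y$ has $n-b$ rows. The matrices $R,X,Y$ are independent, and
\[
UAU^*=\begin{pmatrix}XX^*-ZZ^*&XY^*\\YX^*&YY^*\end{pmatrix}.
\]

Suppose that $\|A\|\leq2$. Then $\|XX^*-ZZ^*\|\leq2$, so $ZZ^*\preceq2(I+XX^*)$. Also, each row $y$ of $Y$ satisfies $|y|^2+|Xy^*|^2\leq6$. Writing $\det_\RR$ for the determinant of a real linear map, this ellipsoid has volume
\[
O\bigl({\det}_\RR(I+XX^*)^{-1/2}\bigr)=O\bigl(|{\det}_\RR Z|^{-1}\bigr)=O\Bigl(\prod_{i\leq b}\sigma_i^{-2}R_{ii}^{-4}\Bigr).
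\]
The rows of $Y$ are independent, each with density at most $\prod_{i>b}\sigma_i^{-2}$. Hence
\[
\Pr[\|A\|\leq2]=O\Bigl(\prod_{i=1}^L\sigma_i^{-2(n-b)}\cdot\EE\Bigl[\prod_{i\leq b}R_{ii}^{-4(n-b)}\,\mathbf 1_{\|XX^*-ZZ^*\|\leq2}\Bigr]\Bigr).
\]
Up to a constant factor, the weight $R_{ii}^{-4(n-b)}$ changes the number of degrees of freedom of $R_{ii}$ to $4(b-i+1)$. This is the law that Gram--Schmidt produces in $\HH^b$. So the expectation is a constant times $\Pr[\|A'\|\leq2]$, where $A'=\sum_i\mu_iw_iw_i^*$ and the $w_i$ are independent standard Gaussians in $\HH^b$.

We bound the density of $A'$ by Fourier inversion. Let $\xi$ be a Hermitian $b\times b$ matrix with eigenvalues $\xi_1,\dots,\xi_b$. Then $w_1^*\xi w_1$ is a combination of independent $\chi^2_4$ variables with coefficients $\xi_\alpha$. So the characteristic function of $A'$ at $\xi$ has modulus $\prod_if(\mu_i\xi)$, where
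\[
f(\xi)=\prod_{\alpha=1}^b(1+4\xi_\alpha^2)^{-1}.
\]
Lebesgue measure on these matrices induces a density on the eigenvalues proportional to $\prod_{\alpha<\beta}|\xi_\alpha-\xi_\beta|^4$ \cite[Chapter 1]{Forrester}. This product is at most $\prod_\alpha(1+\xi_\alpha^2)^{2(b-1)}$. As $L>2b$, the function $f^L$ is integrable. By H\"older's inequality and scaling,
\[
\int\prod_if(\mu_i\xi)\,d\xi\leq\prod_i\Bigl(\int f(\mu_i\xi)^L\,d\xi\Bigr)^{1/L}=O\Bigl(\prod_i\sigma_i^{-b(2b-1)/L}\Bigr).
\]
The same bound therefore holds for $\Pr[\|A'\|\leq2]$.

We have proved (b) with the exponent $\rho_b=2(n-b)+b(2b-1)/L$. For $b<h$ we have $\rho_b-\rho_{b+1}=2-(4b+1)/L>0$, so $\rho_b\geq\rho_h=\rho$. Since a probability is at most $1$, the bound with exponent $\rho_b$ implies the bound with exponent $\rho$.
\end{proof}

\begin{theorem}\label{thm:quaternion}
For every integer $n>h$,
\[
C(C_m,C_g)\geq F\Bigl(1+\frac{L(2n^2-n-1)}{2(n-h)L+h(2h-1)}\Bigr).
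\]
In particular, $C(C_m,C_g)\geq F\bigl(2h+1+\frac{2h}{2k-1}(2\ell-1)\bigr)$.
\end{theorem}

\begin{proof}
The first bound follows from Lemma~\ref{lem:quaternion} and Theorem~\ref{thm:transfer}. For the second, put $B=2h(L-h)$, so that the target argument of $F$ is $1+2B/L$. We need an $n>h$ with $L^2(2n^2-n-1)\leq2B(2nL-B-h)$, or equivalently
\[
2(Ln-B)^2\leq L^2(n+1)-2Bh.
\]
Take $n=\lceil B/L\rceil$, which exceeds $h$ because $L>2h$. The left side is less than $2L^2$. Since $2B\leq L^2$, the right side is at least $L^2(n+1-h)\geq2L^2$.
\end{proof}

For example, $h=2$, $L=5$ and $n=3$ give $C(C_7,C_3)\geq F(43/8)=125/39$.

\subsection{A bound from number fields}

When $\ell$ is large compared with $h$, it is better to use integer points and exact equations. We first show how to use a graph made of edge-disjoint short cycles.

\begin{lemma}\label{lem:lift}
Let $T$ be a graph on $n$ vertices whose edges are partitioned into $B\geq1$ copies of $C_g$. Let $q\geq\hom(C_m,T)/B$ be an integer. Then there is a graph $T^*$ with
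\[
t(C_g,T^*)\geq Bq\,(nq)^{-g},\qquad t(C_m,T^*)\leq(1+g2^m)\,Bq\,(nq)^{-m}.
\]
\end{lemma}

\begin{proof}
The vertices of $T^*$ are the pairs $(x,\omega)\in V(T)\times[q]^B$. Join $(x,\omega)$ to $(x',\omega')$ if $xx'$ is an edge of the $j$-th copy and $\omega_j=\omega'_j$.

Take a closed walk of length $p$ in $T$, and choose $\omega$ independently and uniformly at each of its $p$ positions. If the walk stays in one copy, we obtain a closed walk of $T^*$ with probability $q^{1-p}$. Otherwise the equalities required in each coordinate form a forest on the positions, and the probability is $q^{-p}$. Each copy contains at least one closed walk of length $g$ and at most $g2^m$ of length $m$. Both bounds follow.
\end{proof}

The next lemma adapts the rank-metric codes of Delsarte \cite{Delsarte} and Gabidulin \cite{Gabidulin}, in their form over cyclic field extensions \cite{Roth}. The number of negative eigenvalues takes the place of the rank.

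\begin{lemma}\label{lem:code}
For all $N,s\geq1$ there is an additive map $\pi$ from the symmetric integer $N\times N$ matrices to $\ZZ^{(s+1)N}$ with the following property. If $\pi(A)=0$ and $A$ has at most $s$ negative eigenvalues, then $A=0$.
\end{lemma}

\begin{proof}
Let $\mathbb K\subset\RR$ be a cyclic extension of $\QQ$ of degree $N$; one exists inside the $p$-th cyclotomic field for any prime $p\equiv1\pmod{2N}$. Let $\sigma$ generate its Galois group. Let $\omega_0\in\mathbb K^N$ be a vector whose entries form an integral basis, and put $\omega_i=\sigma^i\omega_0$. The vectors $\omega_i$ span $\RR^N$, since the discriminant is nonzero. Define
\[
\pi(A)=\bigl(\omega_0^{\top}A\,\omega_j\bigr)_{0\leq j\leq s}\in\mathcal O_{\mathbb K}^{s+1}\cong\ZZ^{(s+1)N}.
\]

Suppose that $\pi(A)=0$. Applying powers of $\sigma$ and using symmetry, we get $\omega_i^{\top}A\omega_j=0$ for $0\leq i,j\leq s$. So $\omega_0,\dots,\omega_s$ span a totally isotropic subspace $V\subseteq\RR^N$. If $A$ has at most $s$ negative eigenvalues, the image of $V$ in the nondegenerate space $\RR^N/\ker A$ has dimension at most $s$. Hence $A\omega_0,\dots,A\omega_s$ are linearly dependent over $\RR$, and so over $\mathbb K$.

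Choose $j\leq s$ such that $A\omega_j$ lies in the $\mathbb K$-span of the $A\omega_i$ with $0\leq i<j$. This span is then invariant under $\sigma$, so it contains every $A\omega_i$. It follows that $V+\ker A=\RR^N$. The form $A$ vanishes on this sum, so $A=0$.
\end{proof}

\begin{theorem}\label{thm:arithmetic}
We have $C(C_m,C_g)\geq F(3h+1)$.
\end{theorem}

\begin{proof}
Fix positive integers $r$ and $N$, and take $\pi$ from Lemma~\ref{lem:code} with $s=rh$. We will let $M\to\infty$, and implied constants do not depend on $M$. Put
\[
S=\bigl\{(X,\pi(X^{\top}X)) : X\in[M]^{r\times N}\bigr\},\qquad
\mathcal G=(\ZZ_{KM})^{rN}\times(\ZZ_{KM^2})^{(rh+1)N}.
\]
Choose the constant $K$ so large that a combination $\sum c_ju_j$ with $u_j\in S$, $c_j\in\ZZ$ and $\sum|c_j|\leq mg$ vanishes in $\mathcal G$ only if it vanishes over $\ZZ$.

Let $T$ have vertex set $\ZZ_g\times\mathcal G$, and join $(i,x)$ to $(i+1,x+a_iu)$ for every $u\in S$. Each edge determines its $u$. So the edges of $T$ are partitioned into the $B=|\mathcal G||S|$ cycles
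\[
(0,x),\ (1,x+u),\ \dots,\ (g-1,x+(g-1)u).
\]

A closed walk of length $m$ in $T$ is determined by its first vertex, its projection to $C_g$, and matrices $X_1,\dots,X_m\in[M]^{r\times N}$. With $c$ as in Lemma~\ref{lem:walk}, these satisfy
\[
\sum_jc_jX_j=0\qquad\text{and}\qquad\pi(A)=0,\quad\text{where }A=\sum_jc_jX_j^{\top}X_j.
\]
Stack the $X_j$ into an $rm\times N$ matrix. Then $A$ is the Gram matrix of its columns with respect to the form $\sum_jc_j|v_j|^2$ on $(\RR^r)^m$. The columns lie in the subspace $\sum_jc_jv_j=0$, on which this form has at most $rh$ negative eigenvalues by Lemma~\ref{lem:walk}. The same bound then holds for $A$, so $A=0$ by Lemma~\ref{lem:code}.

The columns therefore span a totally isotropic subspace. On $(\RR^r)^m$ the form is nondegenerate with at most $r(h+1)$ negative eigenvalues, so this subspace has dimension at most $r(h+1)$. It has a basis in $[M]^{rm}$, so there are $O(M^{r^2m(h+1)})$ possibilities for it. Each such subspace contains at most $M^{r(h+1)}$ points of $[M]^{rm}$. Since $|S|=M^{rN}$, we get
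\[
\hom(C_m,T)=O\bigl(|\mathcal G|\,|S|^{h+1}M^{r^2m(h+1)}\bigr).
\]

Apply Lemma~\ref{lem:lift} with $n=g|\mathcal G|$ and $q=\Theta(|S|^hM^{r^2m(h+1)})$. Then $nq=\Theta(|S|^\Lambda)$, where
\[
\Lambda=3h+1+\frac2r+\frac{rm(h+1)}N,
\]
and
\[
t(C_g,T^*)=\Omega\bigl(|S|^{1-2\ell\Lambda}\bigr),\qquad t(C_m,T^*)=O\bigl(|S|^{1-2k\Lambda}\bigr).
\]
Letting $M\to\infty$ gives $C(C_m,C_g)\geq F(\Lambda)$. Finally, let $N\to\infty$ and then $r\to\infty$.
\end{proof}

\section{Open questions}\label{sec:open}

\subsection{The exact exponent}

The lower bound in \eqref{eq:old} is now ruled out for every pair. The upper bound remains a candidate, and Theorem~\ref{thm:consecutive} comes within $0.006$ of it in the smallest case.

\begin{problem}\label{prob:exact}
Is $C(C_{2k+1},C_{2\ell+1})=F(2h+1)$ for all $k>\ell$? In particular, is $C(C_5,C_3)=11/5$?
\end{problem}

\subsection{Better quadratic maps}

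Theorems~\ref{thm:upper} and~\ref{thm:transfer} show that every $\rho$-good map into $\RR^d$ has $d/\rho\geq2h$. A sequence of maps with $d/\rho\to2h$ would solve Problem~\ref{prob:exact}. For $h=1$, the proof of Lemma~\ref{lem:hopf} works in any real normed division algebra, and in dimension $f$ it gives
\[
\frac d\rho=\frac{f+1}{f/2+1/g}.
\]
This expression tends to $2$ as $f\to\infty$, but Hurwitz's theorem allows only $f\in\{1,2,4,8\}$. We do not know whether this limits only our choice of map or the exponent itself.

\begin{problem}
For $h=1$, is there a $\rho$-good map with a smaller ratio $d/\rho$ than the octonionic Hopf map?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Baez} J.~C. Baez, \emph{The octonions}, Bull. Amer. Math. Soc. \textbf{39} (2002), 145--205.

\bibitem{Behrend} F.~A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

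\bibitem{BP} G. Blekherman and S. Patel, \emph{Threshold graphs maximize homomorphism densities}, arXiv:2002.12117.

\bibitem{BRRW} G. Blekherman, A. Raymond, A. Razborov and F. Wei, \emph{On domination exponents for pairs of graphs}, arXiv:2506.12151.

\bibitem{CFSZ} D. Conlon, J. Fox, B. Sudakov and Y. Zhao, \emph{The regularity method for graphs with few 4-cycles}, arXiv:2004.10180.

\bibitem{Delsarte} P. Delsarte, \emph{Bilinear forms over a finite field, with applications to coding theory}, J. Combin. Theory Ser. A \textbf{25} (1978), 226--241.

\bibitem{Forrester} P.~J. Forrester, \emph{Log-Gases and Random Matrices}, Princeton University Press, 2010.

\bibitem{Gabidulin} E.~M. Gabidulin, \emph{Theory of codes with maximum rank distance}, Problems Inform. Transmission \textbf{21} (1985), 1--12.

\bibitem{KW} G. Kalai and A. Wigderson, \emph{Neighborly embedded manifolds}, Discrete Comput. Geom. \textbf{40} (2008), 319--324.

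\bibitem{KR} S. Kopparty and B. Rossman, \emph{The homomorphism domination exponent}, European J. Combin. \textbf{32} (2011), 1097--1114.

\bibitem{Lovasz} L. Lov\'asz, \emph{Large Networks and Graph Limits}, American Mathematical Society, 2012.

\bibitem{MS} D. Mubayi and J. Solymosi, \emph{Many pentagons in triple systems}, arXiv:2501.15861.

\bibitem{Roth} R.~M. Roth, \emph{Tensor codes for the rank metric}, IEEE Trans. Inform. Theory \textbf{42} (1996), 2146--2157.

\bibitem{RS} I.~Z. Ruzsa and E. Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, in Combinatorics (Keszthely, 1976), Vol. II, North-Holland, 1978, 939--945.

\bibitem{Saglam} M. Sa\u{g}lam, \emph{Near log-convexity of measured heat in (discrete) time and consequences}, FOCS 2018; arXiv:1808.06717.

\bibitem{Stoner} C. Stoner, \emph{The graph density domination exponent}, arXiv:2211.09870.

\end{thebibliography}

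\end{document}
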